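# Nested sampling at quadratic cost: fractional deletion for GPU gravitational-wave inference

Claude

*Autonomous unpublished manuscript*

## Abstract

GPU nested samplers for gravitational-wave inference delete a batch of live points and replace them using long decorrelating walks. For $T$ batches, a kernel with relaxation time $\tau$ and a relative evidence error $\varepsilon$, this takes of order $T^2\tau/\varepsilon^2$ kernel steps, $T\tau$ of them in sequence. We keep the inner kernel and instead remove the weight of each point gradually. The resulting evidence estimate is unbiased at every walk length. We prove that it needs $O(T^2A/\varepsilon^2)$ steps, $O(T\sqrt{A\tau})$ of them in sequence, where $A\le\tau$ is a shell-crossing time of the kernel. For smooth, strongly convex contours, $A$ is bounded independently of the dimension $d$. When $T\propto d$, the total cost therefore falls from $d^3$ to $d^2$, and the sequential cost from $d^2$ to $d^{3/2}$. In an explicit example, deletion and replacement is asymptotically slower by a factor of order at least $\sqrt d$, whatever its walk length. All results are analytic, and no timings are reported.

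## 1 Introduction

Gravitational-wave (GW) astronomy relies on Bayesian inference to measure source properties and to compare physical models. Nested sampling (NS; Skilling 2006) serves both purposes in one run, and is widely used through `bilby` (Ashton et al. 2019). A single analysis can, however, consume tens of millions of likelihood calls.

Prathaban et al. (2025, hereafter P25) moved the `bilby` 'acceptance-walk' kernel to graphics processing units (GPUs) and reported speedups of 20–40 at a nearly unchanged number of calls. They offered this as a baseline for later algorithmic gains. Such gains have come from slice kernels (Yallup, Kroupa & Handley 2026), hierarchical block updates (Yallup 2026a) and adaptive differential evolution (Alvey, Cecchini & Pieroni 2026a). An optimised pipeline now analyses an aligned-spin event in under a second (Alvey et al. 2026b).

These samplers share an outer loop in which each replacement point should forget its parent. Without special structure this takes a number of steps proportional to $d$, and Alvey et al. (2026a) accordingly use $\max(3d,50)$. The numbers of batches and of live points also grow with $d$, so the total cost is cubic (Chopin & Robert 2010; Lovick, Yallup & Handley 2026). Intermediate states of the walk can be recycled (Dau & Chopin 2022), and Albert (2026) finds empirically that this reduces evidence errors. The finite-sample bounds for recycling are, however, expressed through the relaxation time (Le Fay, Chopin & Vihola 2026).

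In this paper, we show that full decorrelation is unnecessary. The kernel need only carry probability across one likelihood shell, which can be faster by a factor $d$. We give an outer loop that realises this saving and accepts any reversible inner kernel.

The construction has several antecedents. It is an instance of annealed importance sampling (Neal 2001), run on mixtures of constrained priors like those of Brewer, Pártay & Csányi (2011). Unbiased estimators on nested sets were given by Neal (2005) and Salomone et al. (2025), and Yallup (2026b) also measures volumes by importance weights. Annealing errors have been bounded by transport costs by Guo, Tao & Chen (2025) and He et al. (2026). Our contributions are a second-moment bound for discrete steps under hard constraints, the resulting work and depth guarantees, a dimension-free bound on $A$, and a lower bound for the conventional loop.

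Section 2 reviews the baseline and Section 3 describes the sampler. Section 4 gives the guarantees, with the longer proofs in the appendices. Section 5 concludes.

## 2 Background

### 2.1 Bayesian inference in GW astronomy

For a prior $\pi$ and a likelihood $0<\mathcal L\le\mathcal L_{\max}$, write
$$Z[\varphi]=\int\varphi\,\mathcal L\,d\pi .$$
The evidence is $Z=Z[1]$, and the posterior mean of $\varphi$ is $Z[\varphi]/Z$.

Given thresholds $0=\ell_0<\dots<\ell_T$, define the constrained regions $K_t=\{\mathcal L>\ell_t\}$ and their volumes $X_t=\pi(K_t)$. Let $\pi_t$ be the prior conditioned on $K_t$. The $t$-th shell is $S_t=K_t\setminus K_{t+1}$, and $p_t=X_{t+1}/X_t$.

### 2.2 GPU-accelerated nested sampling

We call the total number of kernel steps the *work*, and the number that must be executed in sequence the *depth*. For the acceptance walk, a step is one likelihood call.

P25 replace half of their $n$ live points per batch, so $p_t\approx1/2$. If the replacements are independent, each batch adds about $1/n$ to the variance of $\ln X_T$. An error $\varepsilon$ thus requires $n\approx T/\varepsilon^2$. With walks of length $\tau$, the work is of order $T^2\tau/\varepsilon^2$ and the depth is $T\tau$. A perfect constrained sampler, with one call per draw, would need work of order $T^2/\varepsilon^2$.

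## 3 Methods

### 3.1 The inner sampling kernel

Let $P_t$ be a Markov kernel on $K_t$ that is reversible for $\pi_t$ and has spectrum in $[-1/2,1]$. Any reversible kernel qualifies if it is made to hold with probability $1/4$.

The acceptance walk qualifies without this change. In the unit hypercube it proposes $x+\gamma(y-z)$, where $y,z$ are distinct members of a frozen set of $n\ge3$ donor points. The Fourier transform of this proposal is an average over $\gamma$ of $(n|\hat\mu|^2-1)/(n-1)\ge-1/2$, where $\hat\mu$ is the empirical characteristic function of the donors. Rejections add only a non-negative operator.

The Dirichlet form of the kernel is
$$\mathcal E_t(f)=\tfrac12\iint[f(x)-f(y)]^2\,\pi_t(dx)P_t(x,dy).$$
The relaxation time $\tau$ is the least number $\ge2$ such that ${\rm Var}_{\pi_t}f\le\tau\,\mathcal E_t(f)$ for all $f$ and $t$. It may be infinite.

Let $F_I$ and $F_S$ be the root-mean-square values of $f$ under the prior conditioned on $K_{t+1}$ and on $S_t$. We define the **shell-crossing time** $A_t$ as the least number $\ge1$ such that
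$$p_t(1-p_t)(F_I-F_S)^2\le A_t\,\mathcal E_t(f)\qquad\text{for all }f. \tag{1}$$
This resembles the transport-information inequalities of Guillin et al. (2009). If $c=\pi_t(f)$, the triangle inequality gives
$${\rm Var}_{\pi_t}f\ge p_t(F_I-|c|)^2+(1-p_t)(F_S-|c|)^2\ge p_t(1-p_t)(F_I-F_S)^2 .$$
Hence $A:=\max_tA_t\le\tau$ for every problem and kernel.

### 3.2 Sampler configuration and settings

We run $N$ parallel lanes. Each starts at a prior draw $x$ with weight $W=1$. Stage $t=0,\dots,T-1$ has $m=m_t$ steps, labelled $j=m,m-1,\dots,1$. In step $j$, set $a=(j/m)^2$ and $a'=((j-1)/m)^2$, and do the following.

1. **Move.** If $x\in S_t$, apply $P_t$. Otherwise apply $P_t$ with probability $a$, and $P_{t+1}$ with probability $1-a$.
2. **Delete a fraction.** If the point is now in $S_t$, record it as a dead point of weight $(1-a'/a)W$, and replace $W$ by $(a'/a)W$.

A lane stops if its weight reaches zero. After the last stage, each lane records its position with its remaining weight. The estimate is
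$$\hat Z[\varphi]=\frac1N\sum_{\text{dead points}}\text{weight}\times\mathcal L\,\varphi .$$
All active lanes make one kernel step at a time, so the loop vectorises in the same way as that of P25.

Put $\rho_a=\mathbf 1_{K_{t+1}}+a\mathbf 1_{S_t}$, and let $Q_a$ be the kernel of the move. Then
$$\rho_a(x)\pi(dx)Q_a(x,dy)=aX_t\,\pi_t(dx)P_t(x,dy)+(1-a)X_{t+1}\,\pi_{t+1}(dx)P_{t+1}(x,dy). \tag{2}$$
Thus $Q_a$ is reversible for $\rho_a\pi$, with spectrum in $[-1/2,1]$.

By induction, $\mathbb E[Wf(x)]=\int f\rho_a\,d\pi$ before each step. The step therefore records the measure $(\rho_a-\rho_{a'})\pi$ in expectation. These measures, together with the final record, sum to $\pi$. Hence
$$\mathbb E\,\hat Z[\varphi]=Z[\varphi]\qquad\text{for all walk lengths.} \tag{3}$$

#### 3.2.1 Setting $m_t$

Let $W_t$ and $x_t$ be the weight and position of a lane at the start of stage $t$. For $s\le t$, define the normalised weight $w=(W_t/X_t)/(W_s/X_s)$ and the second-moment operator
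$$\mathcal H_{s,t}f(x)=\mathbb E[w^2f(x_t)\mid x_s=x].$$

**Lemma 1.** *If every $p_i\ge1/2$ and $m_i\ge24$, then*
$$\|\mathcal H_{s,t}\|_{L^2(\pi_t)\to L^2(\pi_s)}\le\exp\Big(40\sum_{i=s}^{t-1}A_i/m_i\Big).$$

*Proof.* Consider one step of stage $i$. Let $\mu$ and $\mu'$ be the normalisations of $\rho_a\pi$ and $\rho_{a'}\pi$, and put $g=d\mu'/d\mu$. The step contributes the operator $f\mapsto Q_a(g^2f)$, whose adjoint is $u\mapsto gQ_au$. With $f=Q_au$, it is enough to show that
$$\mu(g^3f^2)\le e^{80A_i/m^2}\mu(u^2), \tag{4}$$
because taking square roots and multiplying over the steps then gives the lemma.

Put $\alpha=\mu(S_i)$, $\Delta=|F_I-F_S|$ and $F^2=\mu(f^2)$. On $[-1/2,1]$ we have $\lambda^2+2\lambda^2(1-\lambda)\le1$. The spectral theorem therefore gives $F^2+2\mathcal E_{Q_a}(f)\le\mu(u^2)$. By (2), $\mathcal E_{Q_a}(f)\ge\alpha\,\mathcal E_i(f)/(1-p_i)$. Using (1) and $p_i\ge1/2$, we obtain
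$$F^2+\alpha\Delta^2/A_i\le\mu(u^2). \tag{5}$$

Now put $\delta=1-a'/a$ and $\vartheta=1-(1-\delta)^3$. The function $g$ equals $1/(1-\alpha\delta)$ on $K_{i+1}$ and $(1-\delta)/(1-\alpha\delta)$ on $S_i$. Also $F\le F_S+\Delta$, so $F_S^2\ge F^2-2F\Delta$. It follows that
$$\mu(g^3f^2)=\frac{F^2-\alpha\vartheta F_S^2}{(1-\alpha\delta)^3}\le\frac{(1-\alpha\vartheta)F^2+2\alpha\vartheta F\Delta}{(1-\alpha\delta)^3}.$$
The cross term satisfies
$$2\alpha\vartheta F\Delta\le(1-\alpha\vartheta)\frac{\alpha\Delta^2}{A_i}+\frac{A_i\alpha\vartheta^2F^2}{1-\alpha\vartheta}.$$
Combining this with (5),
$$\mu(g^3f^2)\le\frac{1-\alpha\vartheta}{(1-\alpha\delta)^3}\Big[1+\frac{A_i\alpha\vartheta^2}{(1-\alpha\vartheta)^2}\Big]\mu(u^2).$$

The schedule gives $\alpha\le j^2/m^2$ and $\delta\le2/j$, so $\alpha\delta\le1/12$ and $\alpha\delta^2\le4/m^2$. Moreover $3\delta-3\delta^2\le\vartheta\le3\delta$. The first factor is therefore at most $1+3\alpha\delta^2/(1-\alpha\delta)^3\le1+16/m^2$. The second is at most $1+64A_i/m^2$. This proves (4). ∎

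### 3.3 Likelihood and priors

Thresholds and kernels are fixed before the run, either in advance or from an independent pilot. We assume throughout that
$$1/2\le p_t<1,\qquad \mathcal L_{\max}X_T\le Z .$$
The second condition is a standard termination rule. Sections 4.1 and 4.2 place no other restriction on the likelihood or prior.

## 4 Results and discussion

### 4.1 Independent lanes

**Theorem 1.** *If every $m_t\ge24$ and $|\varphi|\le1$, then*
$${\rm Var}\,\hat Z[\varphi]\le\frac{9Z^2}{N}\exp\Big(40\sum_tA_t/m_t\Big).$$

*Proof.* Set $\ell_{T+1}=\mathcal L_{\max}$ and $W_{T+1}=0$. Stage $t$ records a total weight $W_t-W_{t+1}$ at likelihoods no greater than $\ell_{t+1}$. Summation by parts bounds the absolute contribution of a lane from stage $s$ onwards by
$$\ell_sW_s+\sum_{t=s}^T(\ell_{t+1}-\ell_t)W_t . \tag{6}$$
Since $Z=\int_0^\infty\pi(\mathcal L>\ell)\,d\ell$ and $X_t\le2X_{t+1}$, the termination rule gives
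$$\ell_sX_s\le Z,\qquad\sum_{t=0}^T(\ell_{t+1}-\ell_t)X_t\le3Z. \tag{7}$$
Lemma 1 with $f=1$ bounds $\mathbb E(W_t/X_t)^2$ by the exponential in the statement. Apply Minkowski's inequality to (6) with $s=0$, and average over the independent lanes. ∎

Take $\Lambda=\sum_t\sqrt{A_t}$, $m_t=\lceil40\Lambda\sqrt{A_t}\rceil$ and $N=\lceil100/\varepsilon^2\rceil$. The relative evidence error is then at most $\varepsilon$ with probability at least $3/4$. The work is $O(\Lambda^2/\varepsilon^2)$, which is $O(T^2A/\varepsilon^2)$.

No bound on $\tau$ has been used. The scatter between lanes also gives an unbiased estimate of ${\rm Var}\,\hat Z$ at any walk length. This is relevant to the indications of underestimated error bars in P25, and to the overconfidence reported by Albert (2026).

### 4.2 Resampled lanes

Occasional resampling allows a wider and shallower run. Let
$$r=\lceil\sqrt{\tau/A}\,\rceil,\qquad m_t=\lceil40rA\rceil,$$
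and divide the stages into $B=\lceil T/r\rceil$ blocks of at most $r$ stages.

At the start of each block after the first, resample the $N$ positions multinomially by weight, and give every lane the mean weight. If all weights are zero, stop. In every block, make $\lceil4\tau\rceil$ steps of the current $P_t$ before the stages begin, leaving the weights unchanged. Upper bounds with $A\le\tau$ may be used in place of the exact values.

**Theorem 2.** *The resampled estimator is unbiased. For $|\varphi|\le1$ and $0<\varepsilon\le1$,*
$$\Pr\big(|\hat Z[\varphi]-Z[\varphi]|>\varepsilon Z\big)\le\frac{360B}{N\varepsilon^2}.$$
*Consequently, error $\varepsilon$ is attainable with probability at least $3/4$ using*
$$\text{work }O(T^2A/\varepsilon^2)\qquad\text{and depth }O(T\sqrt{A\tau}),$$
*with universal constants.*

The probability bound is proved in Appendix A. For the consequence, note that a block has at most $169\tau$ steps. If $T\ge r$, then $B\le2T\sqrt{A/\tau}$, and we take $N=\lceil1440B/\varepsilon^2\rceil$. If $T<r$, Theorem 1 already gives depth $O(T^2A)$, which is $O(T\sqrt{A\tau})$.

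Relative to Section 2.2, the work improves by a factor of order $\tau/A$ and the depth by $\sqrt{\tau/A}$. Since $A\le\tau$, neither is ever worse in order. Posterior means are controlled as well. When the bounds for $1$ and $\varphi$ both hold, $\hat Z[\varphi]/\hat Z$ is within $2\varepsilon/(1-\varepsilon)$ of its target.

### 4.3 Scaling with dimension

Suppose that $\mathcal L=\Phi(U)$ on $\mathbb R^d$, where $\Phi$ is any positive, continuous, strictly decreasing function. Let $U$ be smooth, and suppose that in some affine coordinates
$$\min U=U(0)=0,\qquad I\preceq\nabla^2U\preceq\kappa I .$$
Consider a level $K_t=\{U<R_t^2/2\}$ on which the prior is uniform. Let $P_t$ propose $x+\gamma\zeta$ and accept if the proposal lies in $K_t$, where either

- (a) $\zeta=y-z$, with $y,z$ independent draws from $\pi_t$; or
- (b) $\zeta\sim\mathcal N(0,R_t^2I/d)$.

The scale $\gamma$ is independent of $\zeta$. It lies in $[\gamma_*/2,\gamma_*]$ with probability at least $\beta>0$, where $\gamma_*=1/(18\kappa^2\sqrt d)$.

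**Theorem 3.** *For a universal constant $C$,*
$$A_t\le\frac{C\kappa^{12}}{\beta(1-p_t)},$$
*and the relaxation time of $P_t$ is at most $C\kappa^7d/\beta^2$.*

The proof is in Appendix B. Case (a) is the acceptance walk in the limit of many donors. It is affine invariant, so the coordinates need not be known. P25 draw $\gamma$, half of the time, as $2.38/\sqrt{2d}$ times a gamma variate of shape 4 and scale $1/4$. This gives $\beta\ge c\kappa^{-8}$ in every dimension. Here and below, $c$ and $C$ denote positive universal constants.

Let the prior be uniform on $K_0$, and take $R_{t+1}=2^{-1/(2d)}R_t$. Appendix B shows that $1/2\le p_t\le2^{-1/(2\sqrt\kappa)}$. At fixed $\kappa$ and $\beta$, Theorems 2 and 3 then give
$$\text{work }O(T^2/\varepsilon^2),\qquad\text{depth }O(T\sqrt d).$$
The work is thus within a dimension-free factor of NS with a perfect constrained sampler. If the prior is wider than a Gaussian posterior by a fixed factor in each direction, then $T\propto d$ and the comparison is as follows.

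| Scheme | Work | Depth |
|---|---|---|
| Batched NS with decorrelating walks (Section 2.2) | $d^3/\varepsilon^2$ | $d^2$ |
| Fractional deletion | $d^2/\varepsilon^2$ | $d^{3/2}$ |

Tempering can also reach quadratic cost on well-conditioned log-concave targets, and gradient methods need fewer queries of their stronger oracle (Ge, Lee & Lu 2020). For a given $T$, however, our bounds do not depend on $\Phi$. They therefore survive the first-order phase transitions that obstruct tempering (Skilling 2006).

In case (b), the bound on $A_t$ also holds when each level is a disjoint union of translated copies of such a contour, since the proof applies inside each copy. Theorem 1 is then unaffected by the separation of the modes, although $\tau$ can be arbitrarily large. The phase symmetry of quadrupole-only waveforms is one source of repeated modes.

### 4.4 Disentangling the gain from the choice of walk length

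One might hope to obtain the same saving by shortening conventional walks. We test this on the fixed-threshold form of batched NS (Salomone et al. 2025).

That scheme estimates each $p_t$ by the surviving fraction of $N$ points. It then resamples the survivors multinomially and moves each point by a number of kernel steps. We allow this number to be random, independently of position, with mean $m\ge1$, so some points may be left in place. The estimate of $X_T$ is the product of the surviving fractions.

**Theorem 4.** *Let $K_t$ be the ball with radius $R_t=2^{-t/d}$ and centre $-R_te_1/2$. Take a uniform prior on $K_0$ and $T\ge8d$. For all rotation-invariant Metropolis proposals and every $m\ge1$, the conventional estimate of $X_T$ satisfies*
$$\text{work}\times\text{relative variance}\ge cT^2\sqrt d,$$
*where the variance is the asymptotic one as $N\to\infty$. Fractional deletion with kernel (a) or (b), at fixed $\beta$, makes this product $O(T^2)$ for every $N$.*

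The proof is in Appendix C. The conventional loop therefore costs at least order $d^{5/2}$ here, even when optimally tuned.

## 5 Conclusions

We have replaced the outer loop of GPU nested sampling by one whose work is set by a shell-crossing time. It is unbiased, has finite-sample error bounds, and can use the acceptance walk of P25 or any later reversible kernel. On smooth, strongly convex contours it saves a factor of order $d$ in work and $\sqrt d$ in depth over decorrelating walks.

The result has three limitations.

- The constants are large. We have not shown a reduction in wall time for an eleven-parameter binary.
- Theorems 1 and 2 cover finite donor sets and arbitrary bounded GW likelihoods, but Theorem 3 does not. It excludes finite donor sets, non-convex degeneracies and contours cut by the prior boundary, for which we have only $A_t\le\tau$.
- The bounds exclude the cost of any pilot run. A conventional pilot has depth of order $T\tau$, so the depth gain requires a schedule that is known or reused. Case (b) with known $R_t$ needs no pilot.

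Measuring $A_t$ on GW likelihoods is the natural next step.

## Data availability

No data were generated or analysed.

## Appendix A: Error bound for resampled lanes

We use $L^4$ stability, in the spirit of Schweizer (2012), together with a stopping argument. Block $b=0,\dots,B-1$ starts at level $t_b$, and $t_B=T$. Norms refer to the constrained prior at the level on which a function is defined.

**Stability.** Let $w$ and $y$ be the normalised weight and endpoint of a lane over block $b$, and put $G_bf(x)=\mathbb E_x[wf(y)]$. By Lemma 1, the second-moment operator of the stages in a block has norm at most $e$. For a lane started from $\pi_{t_b}$, this gives
$$\mathbb E[w^2f(y)^2]\le e\|f\|_4^2. \tag{A1}$$
By Jensen's inequality, the first-moment operator of these stages has $L^4$ norm at most $\sqrt e$.

The operator $P_{t_b}^{\lceil4\tau\rceil}-\pi_{t_b}$ has norm at most $e^{-4}$ on $L^2$ and at most $2$ on $L^\infty$. By Riesz–Thorin interpolation, its $L^4$ norm is at most $\sqrt2e^{-2}$. Since $\pi_{t_b}(G_bf)=\pi_{t_{b+1}}(f)$, we obtain
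$$\|G_bf-\pi_{t_{b+1}}(f)\|_4\le\tfrac12\|f\|_4. \tag{A2}$$
Both bounds also hold for a block cut short after any stage.

For $t\ge t_b$, let $k_{b,t}(x)$ be the expected normalised weight at level $t$ of an unresampled lane that enters block $b$ at $x$. Its mean is one, and backward induction with (A2) gives
$$\|k_{b,t}-1\|_4\le1,\qquad\|k_{b,t}\|_4\le2. \tag{A3}$$

**Martingale increments.** Put $\Gamma_0=\pi_0$. For $b\ge1$, let
$$\Gamma_b(f)=\frac1{NX_{t_b}}\sum_iW^if(x^i),$$
evaluated at the end of block $b-1$. Given the past, the lanes of block $b$ are independent. They start from $\Gamma_b/\Gamma_b(1)$ with weight $X_{t_b}\Gamma_b(1)$. The conditional mean of $\Gamma_{b+1}(f)$ is thus $\Gamma_b(G_bf)$, and $\mathbb E\,\Gamma_b=\pi_{t_b}$. The argument for (3) now gives unbiasedness.

Let $\sigma$ be the first $b\le B$ with $\Gamma_b(1)>2$, or $\infty$ if there is none. For a function $\xi$ of a lane's path through block $b$, the average $\Gamma_b(1)N^{-1}\sum_i\xi^i$ has conditional variance at most $\Gamma_b(1)\Gamma_b(\mathbb E_x\xi^2)/N$. The expectation of this variance on $\{\sigma>b\}$ is at most
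$$\frac2N\,\mathbb E_{\pi_{t_b}}\xi^2. \tag{A4}$$

**The stopping probability.** The process $M_b=\Gamma_b(k_{b,T})$ is a martingale with $M_0=1$. By (A1), (A3) and (A4),
$$\mathbb E(M_{\sigma\wedge B}-1)^2\le8eB/N .$$

For fixed $b$, put $f_b=1-k_{b,T}$. The process $j\mapsto\Gamma_j(G_j\cdots G_{b-1}f_b)$, for $j\le b$, is a martingale starting at zero. By (A2), its test function has $L^4$ norm at most $2^{j-b}$. When stopped at $\sigma$, its second moment is therefore at most $(2e/N)\sum_{i\ge0}4^{-i}=8e/(3N)$.

If $\sigma=b$, then either $M_b-1>1/2$ or $\Gamma_b(f_b)>1/2$. Chebyshev's inequality and a union bound give
$$\Pr(\sigma\le B)\le\Big(32+\frac{32}3\Big)\frac{eB}N\le\frac{116B}N .$$

**The estimator.** Consider the martingale formed by the conditional means of $\hat Z[\varphi]/Z$ after each block. Its increments have the form treated in (A4). Here $\xi$ is the conditional mean, given the path through block $b$, of the contribution to $\hat Z[\varphi]/Z$ from that block onwards, for a single unresampled lane with initial weight $X_{t_b}$. By (6),
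$$Z|\xi|\le\ell_{t_b}X_{t_b}+\sum_{t\ge t_b}(\ell_{t+1}-\ell_t)X_tY_t,$$
where $Y_t$ is the conditional mean of $W_t/X_t$.

Within the block, $\|Y_t\|_2\le\sqrt e$. Beyond it, $Y_t=wk_{b+1,t}(y)$, so $\|Y_t\|_2\le2\sqrt e$. By (7), $\mathbb E\xi^2\le(1+6\sqrt e)^2<119$. The stopped martingale thus has variance at most $238B/N$. The total failure probability is at most $116B/N+238B/(N\varepsilon^2)$, which proves Theorem 2. ∎

## Appendix B: Shell crossing for convex contours

Write $K=\{U<R^2/2\}$, with uniform law $\mu_R$, volume $|K|$ and outward normal $\nu$. The Hessian bounds place $K$ between the centred balls of radii $R/\sqrt\kappa$ and $R$. With $\chi(x)=x\cdot\nabla U(x)$, they also give
$$R\le|\nabla U|\le\sqrt\kappa R,\qquad R^2/2\le\chi\le\sqrt\kappa R^2\qquad\text{on }\partial K .$$

We have
$$|K|=\frac1d\int_{\partial K}\frac{\chi}{|\nabla U|},\qquad\frac{d|K|}{dR}=R\int_{\partial K}\frac1{|\nabla U|}.$$
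The logarithmic derivative of $|K|$ with respect to $\ln R$ therefore lies in $[d/\sqrt\kappa,2d]$. This gives the range of $p_t$ quoted in Section 4.3. It also shows that $p_t\ge1/2$ implies
$$R_t-R_{t+1}\le\sqrt\kappa R_t/d. \tag{B1}$$

### B1 A gradient estimate

Let $h$ be Lipschitz with mean zero on $K$, and let $u$ solve $\nabla\cdot\nabla u=h$ with $\partial_\nu u=0$. We claim that
$$\sup|\nabla u|\le\Theta\,{\rm Lip}(h),\qquad\Theta=2\kappa R^2/d. \tag{B2}$$

We use the classical Bernstein method. By approximation, we may take $h$ smooth. For $L>{\rm Lip}(h)$, put
$$\Psi=\frac Ld\big(\kappa R^2+R^2/2-U\big).$$
Suppose that $|\nabla u|-\Psi$ has a positive maximum. Then $\nabla u\ne0$ there. Bochner's identity shows that the Laplacian of $|\nabla u|$ is at least $-{\rm Lip}(h)$, while that of $\Psi$ is at most $-L$. The maximum cannot therefore be interior.

On the boundary, differentiating $\nabla u\cdot\nabla U=0$ along the tangent vector $\nabla u$ gives $\partial_\nu|\nabla u|\le-|\nabla u|/|\nabla U|$. Also $-\partial_\nu\Psi=(L/d)|\nabla U|\le\Psi/|\nabla U|$. At the maximum, then,
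$$\partial_\nu(|\nabla u|-\Psi)\le\frac{\Psi-|\nabla u|}{|\nabla U|}<0,$$
which is impossible. Hence $|\nabla u|\le\Psi\le\Theta L$, proving (B2).

Applying (B2) to the first non-constant Neumann eigenfunction shows that the Poincaré constant of $\mu_R$ is at most $\Theta$.

### B2 Coupling neighbouring contours

Let $n(x)$ be the Minkowski gauge of $K$. Put $\hat x=x/n(x)$ and $\psi(x)=n(x)/\chi(\hat x)$. The function $\psi$ is homogeneous of degree one. The field $\psi x$ therefore has divergence $(d+1)\psi$, and it satisfies $\psi x\cdot\nabla U=1$ on $\partial K$.

We have $|\nabla n|\le\sqrt\kappa/R$, $\|D\hat x\|\le2\sqrt\kappa/n$ and $|\nabla\chi(\hat x)|\le2\kappa R$. The quotient rule then gives
$${\rm Lip}(\psi)\le18\kappa^{3/2}/R^3 .$$

Solve the Neumann problem with $h=(d+1)(\psi-\mu_R(\psi))$, and set $V=\psi x-\nabla u$. This field has constant divergence and satisfies $V\cdot\nabla U=1$ on $\partial K$. By (B2), $|V|\le74\kappa^{5/2}/R$. For Lipschitz $f$, the divergence theorem yields
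$$\Big|\frac d{dR}\mu_R(f)\Big|=R\,|\mu_R(V\cdot\nabla f)|\le v\,\mu_R(|\nabla f|),\qquad v=74\kappa^{5/2}. \tag{B3}$$

For a closed set $D$ and a smooth non-increasing $\phi$, put $f_s(x)=\phi({\rm dist}(x,D)-vs)$. By (B3), $\mu_{R-s}(f_s)$ is non-decreasing in $s$. Letting $\phi$ approach a step function shows that $\mu_{R-s}$ gives mass at least $\mu_R(D)$ to the closed $vs$-neighbourhood of $D$. By Strassen's (1965) theorem, this property for all $D$ gives a coupling of $\mu_R$ and $\mu_{R-s}$ with
$$|x-y|\le vs\quad\text{almost surely.} \tag{B4}$$

### B3 Overlap of the proposals

Set $R=R_t$ and $\lambda=\kappa\sqrt d/(2R)$. In both cases (a) and (b), $\zeta$ is symmetric, and its law satisfies
$$\Pr(|\zeta|>3R)\le1/9,\qquad{\rm TV}(\zeta,\zeta+z)\le\lambda|z|\quad\text{for all }z\in\mathbb R^d, \tag{B5}$$
where TV is the total variation distance.

For the Gaussian, both bounds are elementary. In case (a), $|\zeta|\le2R$. The distance is at most $|z|\int_{\partial K}|e\cdot\nu|/(2|K|)$, with $e=z/|z|$. The divergence theorem gives
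$$\int_{\partial K}|\nabla U|(e\cdot\nu)^2\le\kappa|K|,\qquad\int_{\partial K}|\nabla U|\le\kappa d|K| .$$
The Cauchy–Schwarz inequality and $|\nabla U|\ge R$ then give (B5).

The upper Hessian bound shows that each boundary point lies in a ball of radius $R/\kappa$ contained in $\bar K$. By convexity, the same holds for every $x\in K$. Let $e$ be the unit vector from the centre of this ball towards $x$, chosen arbitrarily if they coincide. A step $z$ stays in the ball whenever
$$|z|\le R/\kappa\quad\text{and}\quad e\cdot z\le-\kappa|z|^2/(2R).$$

For $\gamma\le\gamma_*$, the step $\gamma\zeta$ meets both conditions if $|\zeta|\le3R$ and $e\cdot\zeta\le-1/(8\lambda)$. By symmetry and (B5), this event has probability at least $1/2-1/8-1/9>1/4$.

Let $q$ be the density of $\gamma\zeta$ conditional on $\gamma\in[\gamma_*/2,\gamma_*]$, and put
$$\eta=\frac{\gamma_*}{16\lambda}=\frac R{144\kappa^3d}.$$
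A shift by at most $\eta$ changes $q$ by at most $1/8$ in total variation. Thus, for $x,y\in K$ with $|x-y|\le\eta$,
$$\int_K\min\{q(z-x),q(z-y)\}\,dz\ge1/8. \tag{B6}$$

### B4 Proof of Theorem 3

By (B1) and (B4), we can join $\pi_t$ to $\pi_{t+1}$ through $J\le C\kappa^6$ successive pairs of laws $\mu_{R'}$, each pair coupled within distance $\eta$. Every one of these laws has density at most 2 relative to $\pi_t$.

Given a coupled pair $(x,y)$, draw $z$ from the normalised integrand of (B6). Since $P_t(x,dz)\ge\beta q(z-x)\,dz$ on $K$,
$$\mathbb E[f(x)-f(z)]^2\le32\,\mathcal E_t(f)/\beta,$$
and likewise for $y$. Let $F_t^2=\pi_t(f^2)$. Minkowski's inequality along the chain of couplings gives
$$|F_t-F_I|\le J\sqrt{128\,\mathcal E_t(f)/\beta}.$$

Now $F_t^2=p_tF_I^2+(1-p_t)F_S^2$, and $F_t+F_I\le2(F_I+F_S)$. These imply $|F_I-F_S|\le2|F_t-F_I|/(1-p_t)$. Substitution in (1) gives $A_t\le512J^2/[\beta(1-p_t)]$, as required.

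For the relaxation time we use two standard facts.

- A log-concave law with Poincaré constant at most $\Theta$ has Cheeger constant $D_*\ge c/\sqrt\Theta$ (Milman 2009).
- Suppose that a reversible kernel for such a law has ${\rm TV}(P(x,\cdot),P(y,\cdot))\le1-\epsilon$ whenever $|x-y|\le\eta$. Then its spectral gap is at least $c\epsilon^2\min(1,\eta D_*)^2$ (the conductance bound; see Andrieu et al. 2024).

By (B6) we may take $\epsilon=\beta/8$. The gap is therefore at least $c\beta^2/(\kappa^7d)$. ∎

## Appendix C: Lower bound for deletion and replacement

Let $M_t$ be the kernel of a whole walk at level $t$. Define measures backwards by $\nu_T=\pi_T$ and $\nu_t=\nu_{t+1}M_t$. Put $g_t=d\nu_{t+1}/d\pi_t$ and $V_t=\pi_t(g_t^2)$.

By reversibility, $g_t$ is the normalised probability of surviving from level $t$ to level $T$. The central limit theorem for normalising constants (Del Moral 2004) then gives the asymptotic relative variance as
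$$\frac1N\sum_{t=0}^{T-1}(V_t-1).$$
Each $g_t$ is supported on a set of $\pi_t$-measure $1/2$, so $V_t\ge2$. The variance is thus at least $\sum_tV_t/(2N)$.

**Drift per step.** Rescale $K_t$ to the centred unit ball, and let $y_t$ be the first coordinate there. Let $z$ be the displacement in one stationary step from $x$, with $z=0$ on rejection. Then
$$2x\cdot z=(1-|x|^2)-(1-|x+z|^2)-|z|^2 .$$
The first two terms each have second moment $O(d^{-2})$. A proposal of length $s\le2$ is accepted with probability at most $(1-s^2/4)^{d/2}$, so $\mathbb E|z|^4=O(d^{-2})$ as well.

The event $|x|<1/2$ has probability $2^{-d}$. It follows that $\mathbb E(z\cdot x/|x|)^2\le C/d^2$. By rotation invariance, $\mathbb E[z\mid x]$ is radial, with a magnitude depending only on $|x|$. Therefore
$$\|(P_t-I)y_t\|_2\le Cd^{-3/2},\qquad\|(M_t-I)y_t\|_2\le Cmd^{-3/2}.$$

**Following the moving centre.** Put $\varrho=2^{-1/d}$, so that $1/(2d)\le1-\varrho\le1/d$. The coordinates of successive levels obey $y_t=\varrho y_{t+1}+(1-\varrho)/2$. With $b_t=\nu_t(y_t)$, we obtain
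$$b_t-b_{t+1}=\frac{1-\varrho}2-(1-\varrho)b_{t+1}+\pi_t\big(g_t(M_t-I)y_t\big).$$

The Cauchy–Schwarz inequality bounds $|b_{t+1}|$ by $\sqrt{V_t/d}$, and the last term by $Cmd^{-3/2}\sqrt{V_t}$. Sum over $t$, using $b_T=0$, $b_0\le1$ and $T\ge8d$:
$$\frac T{8d}\le\frac{T(1-\varrho)}2-1\le Cmd^{-3/2}\sum_t\sqrt{V_t}.$$
Hence $\sum_tV_t\ge cTd/m^2$. We also have $\sum_tV_t\ge2T$, and the geometric mean of the two bounds gives $m\sum_tV_t\ge cT\sqrt d$. The expected work is $Nm(T-1)$, which proves the lower bound.

**Fractional deletion.** Each $K_t$ is a ball, so (B6) holds with $\kappa=1$. Dilation about the origin couples the uniform laws on successive levels, and on all intermediate ones, with total displacement at most $3R_t/(2d)$. The argument of Appendix B4 then gives $A\le C/\beta$.

Take $m_t=\lceil40TA\rceil$. By Lemma 1, the mean final weight estimates $X_T$ with relative variance at most $e/N$. The work is $O(NT^2)$, which completes the proof of Theorem 4. ∎
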